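\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof of the hydrodynamic limit of DEP]{A short proof of the hydrodynamic limit of the directed exclusion process}
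\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Euler hydrodynamic limit of the directed exclusion process (DEP), a theorem of Saada, Sau and Shapira. The height function of DEP and the primitive of the entropy solution are shown to obey the same elementary bounds in terms of affine profiles, and an induction in time shows that these bounds force them to stay close. The argument also yields almost sure convergence and an error bound of order $\eps^{1/4-\gamma}$ for every $\gamma>0$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The directed exclusion process (DEP) is a lattice gas on $\Z$ with at most one particle per site. Writing $1$ for a particle and $0$ for a hole, blocks of consecutive sites are rearranged by the moves
\begin{equation}\label{eq:moves}
10\to01,\qquad 01\to10,\qquad 110\to011,\qquad 001\to100,
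\end{equation}
each at rate one. This list is unchanged when particles and holes are interchanged, but not when space is reflected. For this reason DEP serves in physics as a model of an advected interface \cite{BPB94,SW23}.

\subsection{Hydrodynamics}
Saada, Sau and Shapira \cite[Theorem 3.1]{SSS26} proved that, on the hyperbolic scale, the particle density of DEP follows the entropy solution of
\begin{equation}\label{eq:pde}
\partial_tu+\partial_xG(u)=0,\qquad G(u)\coloneqq2u(1-u)(2u-1).
\end{equation}
They use the constructive method of \cite{BGRS02,BGRS06,BGRS10}. After analyzing the discrepancies of a coupling, they classify the translation invariant stationary measures, derive the limit for step initial data, and pass to general data by a Glimm-type scheme.

We prove the same theorem (Theorem \ref{th:HDL}) without these steps. Let $h_t(x)$ be the height function of DEP, whose increments in $x$ are the occupation variables. An affine height profile of slope $\rho$ should move down at speed $G(\rho)$. If the dynamics preserves the order of heights and has a finite speed of propagation $c$, one therefore expects, for every $\rho\in[0,1]$,
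\begin{equation}\label{eq:idea}
\min_{|i|\le cm}\{h_t(x+i)-\rho i\}\ \lesssim\ h_{t+m}(x)+mG(\rho)\ \lesssim\ \max_{|i|\le cm}\{h_t(x+i)-\rho i\}.
\end{equation}
The proof consists of three statements about these bounds.
\begin{enumerate}
\item[(a)] DEP satisfies \eqref{eq:idea} up to an error of order about $\sqrt m$ (Proposition \ref{pr:micro}). This follows by coupling it with a stationary copy.
\item[(b)] The primitive of an entropy solution satisfies \eqref{eq:idea} (Proposition \ref{pr:macro}). This follows from the entropy inequality with one test function.
\item[(c)] Two evolutions that satisfy \eqref{eq:idea} and start close together stay close together (Lemma \ref{lem:compare}). This follows from Taylor's formula.
\end{enumerate}
From the theory of \eqref{eq:pde} we need only the classical fact that the entropy solution is well defined. The proof is quantitative (Theorem \ref{th:rate}), so the almost sure limit \cite[Theorem 6.1]{SSS26} follows by the Borel--Cantelli lemma. We neither use nor reprove the classification of stationary measures and the local equilibrium for step data obtained in \cite{SSS26}.

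\subsection{Earlier work}
The coupling used below is the one introduced in \cite[Section 4]{SSS26}, and its monotonicity for heights is a form of the macroscopic stability proved there. We rewrite it with minima and maxima, which makes this property evident.

The idea that monotonicity, locality and the motion of affine profiles determine a hydrodynamic limit is due to Rezakhanlou \cite{Rez01}. It was developed by Zhang \cite{Zha18} and Lerouvillois \cite{Ler20}, and is related to the theory of monotone schemes \cite{BS91}. These three works on growth models are the closest to ours. They prove compactness of a family of random semigroups, identify the limit points as viscosity solutions of a Hamilton--Jacobi equation, and invoke a uniqueness theorem. To treat DEP in that way, one would also need the equivalence between viscosity and entropy solutions (see, e.g., \cite{KR02}, and \cite{BGRS19} for its link with macroscopic stability).

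Here (b) and (c) replace the compactness argument and both PDE theorems. Statement (b) is a known consequence of viscosity theory, for which we give a direct proof. Statement (c) is a discrete version of the doubling of variables used by Crandall and Lions \cite{CL84} to estimate the error of monotone schemes.

\subsection*{Organization of the paper}
Section \ref{sec:model} defines DEP and computes its stationary current. The results are stated in Section \ref{sec:results}. Section \ref{sec:coupling} describes the coupling and proves (a). Section \ref{sec:proofs} proves (b) and (c) and deduces the results. The almost sure limit is in Section \ref{sec:strong}.

\section{Model and stationary current}\label{sec:model}

\subsection{Model}
Let $\X\coloneqq\{0,1\}^\Z$ and $\N^*\coloneqq\{1,2,\dots\}$. For $\eta\in\X$, let $\eta^{x,y}$ be $\eta$ with the values at $x$ and $y$ swapped, and put $e_x(\eta)\coloneqq\one_{\{\eta(x)=\eta(x+1)\}}$. DEP is the Feller process $(\eta_t)_{t\ge0}$ on $\X$ whose generator acts on local functions by
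\begin{equation}\label{eq:generator}
\cL f(\eta)=\sum_{x\in\Z}\big(f(\eta^{x,x+1})-f(\eta)\big)+\sum_{x\in\Z}e_x(\eta)\big(f(\eta^{x,x+2})-f(\eta)\big).
\end{equation}
A \emph{height function} of $\eta$ is a map $h:\Z\to\R$ with $h(x)-h(x-1)=\eta(x)$ for all $x$. Given a height function $h_0$ of $\eta_0$, let $h_t(x)$ be $h_0(x)$ minus the net number of particles that have crossed the bond $(x,x+1)$ to the right by time $t$. Then $h_t$ is a height function of $\eta_t$. By \eqref{eq:moves}, the rate at which $h_t(x)$ decreases by one, minus the rate at which it increases by one, is $j_x(\eta_t)$, where
\begin{equation}\label{eq:current}
j_x(\eta)\coloneqq\eta(x)-\eta(x+1)+\sum_{z\in\{x-1,x\}}e_z(\eta)\big(\eta(z)-\eta(z+2)\big).
\end{equation}

\subsection{Bernoulli measures}
Let $\nu_\rho$ be the Bernoulli product measure of density $\rho\in[0,1]$. The following facts appear in \cite{SSS26}; we include a short proof.

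\begin{proposition}\label{pr:invariant}
The measure $\nu_\rho$ is stationary for DEP, and $\nu_\rho(j_x)=G(\rho)$.
\end{proposition}

\begin{proof}
Stationarity amounts to $\nu_\rho(\cL f)=0$ for all local $f$ \cite[Chapter I]{Lig05}. Swaps preserve $\nu_\rho$, so the first sum in \eqref{eq:generator} has mean zero. Since $e_x(\eta^{x,x+2})=e_{x+1}(\eta)$, for large $N$ the second sum has mean
\[
\sum_{x=-N}^{N-1}\nu_\rho\big(f\,(e_{x+1}-e_x)\big)=\nu_\rho(fe_N)-\nu_\rho(fe_{-N})=\nu_\rho(f)\big(\nu_\rho(e_N)-\nu_\rho(e_{-N})\big)=0.
\]
Finally, \eqref{eq:current} gives $\nu_\rho(j_x)=2\big(\rho^2(1-\rho)-(1-\rho)^2\rho\big)=G(\rho)$.
\end{proof}

\section{Hydrodynamic limit and error bound}\label{sec:results}

Throughout, $\eps^{-1}\in\N^*$, the profile $u_0:\R\to[0,1]$ is measurable, and $u$ is the entropy solution of \eqref{eq:pde} with initial datum $u_0$ (see Section \ref{sec:entropy}). For $f\in\cC_c(\R)$, set
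\[
Z^\eps_t(f)\coloneqq\eps\sum_{x\in\Z}f(\eps x)\,\eta_{t/\eps}(x)-\int_\R f(x)\,u(x,t)\,\dd x.
\]
We write $\P_\mu$ for the law of DEP started from $\mu$.

\begin{theorem}[Hydrodynamic limit]\label{th:HDL}
Let $(\mu_\eps)_\eps$ be probability measures on $\X$ such that $\P_{\mu_\eps}(|Z_0^\eps(f)|>\delta)\to0$ as $\eps\to0$, for all $f\in\cC_c(\R)$ and $\delta>0$. Then
\[
\P_{\mu_\eps}\Big(\sup_{t\in[0,T]}|Z^\eps_t(f)|>\delta\Big)\xrightarrow{\eps\to0}0,\qquad T>0,\ \ \delta>0,\ \ f\in\cC_c(\R).
\]
\end{theorem}

We deduce this from an estimate on heights. The \emph{potential} of $u$ is the Lipschitz function $U$ on $\R\times[0,\infty)$ with
\begin{equation}\label{eq:potential}
\partial_xU=u,\qquad\partial_tU=-G(u),\qquad U(0,0)=0.
\end{equation}
Normalize the height by $h_0(0)=0$, and put
\[
\Delta^\eps_t(R)\coloneqq\max_{x\in\Z,\ |\eps x|\le R}\big|\eps h_{t/\eps}(x)-U(\eps x,t)\big|.
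\]

\begin{theorem}[Error bound]\label{th:rate}
For all $\gamma\in(0,1/4)$, $p\ge1$ and $R\in\N^*$, there is a constant $C$ such that, for every $\eps$, every $u_0$ and every initial law $\mu$,
\[
\P_\mu\Big(\sup_{t\in[0,R]}\Delta^\eps_t(R)>\Delta^\eps_0(61R)+C\eps^{1/4-\gamma}\Big)\le C\eps^p.
\]
\end{theorem}

We make no claim that the exponent $1/4$ is optimal.

\section{The coupling in height variables}\label{sec:coupling}

\subsection{Graphical construction}\label{sec:graphical}
Attach to each site $x$ two Poisson clocks $\omega_1(x)$ and $\omega_0(x)$ of rate one. All clocks are independent of each other and of the initial states. A ring at $x$ replaces the pair $(h(x),h(x+1))$ by
\begin{equation}\label{eq:update}
\begin{aligned}
&\big(\alpha,\ h(x+1)\wedge(\alpha+1)\big),&&\alpha\coloneqq h(x-1)\vee(h(x+2)-2),&&\text{for }\omega_1(x),\\
&\big(\beta,\ h(x+1)\vee\beta\big),&&\beta\coloneqq(h(x-1)+1)\wedge h(x+2),&&\text{for }\omega_0(x),
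\end{aligned}
\end{equation}
and leaves all other heights unchanged. The effect on $\eta(x)\eta(x+1)\eta(x+2)$ is as follows, a dot meaning no change:
\[
\begin{array}{c|cccccccc}
\text{before}&000&001&010&011&100&101&110&111\\\hline
\omega_1(x)&\cdot&\cdot&\cdot&\cdot&010&011&011&\cdot\\
\omega_0(x)&\cdot&100&100&101&\cdot&\cdot&\cdot&\cdot
\end{array}
\]
These are exactly the moves \eqref{eq:moves}, each at rate one.

The new values in \eqref{eq:update} are nondecreasing functions of $h(x-1),\dots,h(x+2)$, and they commute with the addition of constants. Hence, if the same ring at $x$ turns $h,g$ into $h',g'$, then
\begin{equation}\label{eq:monotone}
h'(y)-g'(y)\le\max_{x-1\le w\le x+2}\big(h(w)-g(w)\big),\qquad y\in\{x,x+1\}.
\end{equation}

Let $m\in\N^*$. A \emph{chain} of length $k$ from $x$ in $(t,t+m]$ is a sequence of rings at sites $x_1,\dots,x_k$ and times $t+m\ge t_1>\dots>t_k>t$, with $|x_i-x_{i-1}|\le2$ for all $i$, where $x_0\coloneqq x$. The expected number of such chains is
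\begin{equation}\label{eq:chains}
(10m)^k/k!\le(10em/k)^k.
\end{equation}
Their lengths are thus almost surely bounded, so each $h_t(x)$ is determined by finitely many updates. This is Harris' construction \cite{Har72} of DEP and its height, for all initial states at once. From now on, all copies of the process use the same clocks.

\subsection{Consequences of the coupling}
Put $\ell\coloneqq60m$. Call $(x,t)$ \emph{quiet} if there is no chain of length $30m$ from $x$ in $(t,t+m]$. By \eqref{eq:chains},
\begin{equation}\label{eq:quiet}
\P\big((x,t)\text{ is not quiet}\big)\le(e/3)^{30m}\le e^{-m}.
\end{equation}

\begin{lemma}[Local monotonicity]\label{lem:local}
If $(x,t)$ is quiet, any two height processes $h,g$ satisfy
\begin{gather}
h_{t+m}(x)-g_{t+m}(x)\le\max_{|i|\le\ell}\big(h_t(x+i)-g_t(x+i)\big),\label{eq:local}\\
|h_s(x)-h_t(x)|\le30m,\qquad s\in[t,t+m].\label{eq:time}
\end{gather}
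\end{lemma}

\begin{proof}
Let $d\coloneqq h-g$ and $y_0\coloneqq x$. Let $(x_1,t_1)$ be the last ring in $(t,t+m]$ at $y_0-1$ or $y_0$, if there is one. By \eqref{eq:monotone}, $d_{t+m}(y_0)\le d_{t_1^-}(y_1)$ for some $y_1\in[x_1-1,x_1+2]$. Repeat with $y_1$ and the rings in $(t,t_1)$, and continue until no ring is found. The rings met form a chain from $x$, so we stop after $k<30m$ steps. Then $d_{t+m}(x)\le d_t(y_k)$ and $|y_k-x|\le2k\le\ell$, which gives \eqref{eq:local}.

Only rings at $x-1$ or $x$ change $h(x)$, each by at most one. Read backwards in time, they form a chain from $x$. This gives \eqref{eq:time}.
\end{proof}

Next we show that a stationary height stays close to a moving affine profile. Below, $\|\cdot\|_q$ is the $L^q(\P)$ norm, and $C_q$ depends only on $q$ and may change from line to line. We use two standard inequalities, valid for $q\ge2$ (see, e.g., \cite{Kal02}). A sum of $N$ independent centered variables bounded by $4$ has $L^q$ norm at most $C_q\sqrt N$. A martingale $M$ with $M_0=0$ satisfies the Burkholder--Davis--Gundy inequality $\|M_t\|_q^2\le C_q\|[M]_t\|_{q/2}$.

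\begin{lemma}[Stationary heights]\label{lem:stationary}
Let $g$ be the height process of DEP started from $\nu_\rho$, with $g_0(0)=0$. For all $q\ge2$, $i\in\Z$ and $m\in\N^*$,
\[
\|g_0(i)-\rho i\|_q\le C_q\sqrt{|i|},\qquad\|g_m(0)+mG(\rho)\|_q\le C_q\sqrt m.
\]
\end{lemma}

\begin{proof}
Let $S_t(y)\coloneqq g_t(y)-g_t(0)-\rho y$. By Proposition \ref{pr:invariant}, this is a sum of $|y|$ independent centered variables, so $\|S_t(y)\|_q\le C_q\sqrt{|y|}$. Taking $t=0$ gives the first bound.

The process $M_t(y)\coloneqq g_t(y)-g_0(y)+\int_0^tj_y(\eta_s)\,\dd s$ is a martingale. Its quadratic variation at time $m$ is at most the number of rings at $y-1$ and $y$, which is a sum of $m$ Poisson variables of mean $4$. Hence $\|M_m(y)\|_q\le C_q\sqrt m$. For every $y$ we have the identity
\[
g_m(0)+mG(\rho)=S_0(y)-S_m(y)+M_m(y)-\int_0^m\big(j_y(\eta_s)-G(\rho)\big)\,\dd s.
\]
Average it over $y=1,\dots,m$. The first three terms contribute at most $C_q\sqrt m$ in $L^q$. For fixed $s$, the variables $j_y(\eta_s)-G(\rho)$ are centered, and they are independent when $y$ runs over a residue class modulo $4$. Their average thus has norm at most $C_q/\sqrt m$, and its time integral has norm at most $C_q\sqrt m$.
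\end{proof}

We can now make \eqref{eq:idea} precise. The integers $m$ and $\ell=60m$ are left implicit in the notation.

\begin{definition}\label{def:affine}
Let $x\in\Z$, $\rho\in[0,1]$ and $\kappa>0$. A pair $(a,a')$ of real functions on $\Z$ satisfies the \emph{affine bounds} $\cA(x,\rho,\kappa)$ if, with $i$ ranging over the integers,
\[
\min_{|i|\le\ell}\{a(x+i)-\rho i\}-\kappa\ \le\ a'(x)+mG(\rho)\ \le\ \max_{|i|\le\ell}\{a(x+i)-\rho i\}+\kappa.
\]
\end{definition}

\begin{proposition}[Affine bounds for DEP]\label{pr:micro}
For every initial law, all $t\ge0$ and $q\ge2$, and all $x,\rho,\kappa$ as above,
\[
\P\big((h_t,h_{t+m})\text{ violates }\cA(x,\rho,\kappa)\big)\le e^{-m}+C_q\,m^{1+q/2}\kappa^{-q}.
\]
\end{proposition}

\begin{proof}
At time $t$, start a second height process $g$ from an independent configuration of law $\nu_\rho$, with $g_t(x)=0$. Apply \eqref{eq:quiet}, Lemma \ref{lem:stationary} (shifted in space and time) and Markov's inequality. Outside an event of the stated probability, $(x,t)$ is quiet and
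\[
\max_{|i|\le\ell}|g_t(x+i)-\rho i|\le\kappa/2,\qquad|g_{t+m}(x)+mG(\rho)|\le\kappa/2.
\]
Inserting these bounds in \eqref{eq:local} gives the upper bound in $\cA(x,\rho,\kappa)$. Exchanging $h$ and $g$ in \eqref{eq:local} gives the lower bound.
\end{proof}

\section{Entropy solutions and proofs of the theorems}\label{sec:proofs}

\subsection{Entropy solutions}\label{sec:entropy}
A bounded measurable $u$ is an \emph{entropy solution} of \eqref{eq:pde} with datum $u_0$ if
\begin{equation}\label{eq:entropy}
\int_0^\infty\!\!\int_\R\big(E(u)\,\partial_t\varphi+F(u)\,\partial_x\varphi\big)\,\dd x\,\dd t+\int_\R E(u_0)\,\varphi(\cdot,0)\,\dd x\ge0
\end{equation}
for all convex $E\in\cC^2(\R)$, all $F$ with $F'=E'G'$, and all nonnegative $\varphi\in\cC^1_c(\R\times[0,\infty))$. By Kru\v zkov's theorem \cite{Kru70} (see also \cite[Chapter VI]{Daf16}), there is exactly one such solution. It takes values in $[0,1]$, and it has a version with $u(\cdot,0)=u_0$ for which $t\mapsto u(\cdot,t)$ is continuous in $L^1_{\rm loc}(\R)$. As usual, $u$ denotes this version.

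Taking $E(u)=\pm u$ shows that \eqref{eq:pde} holds in the sense of distributions, so the potential \eqref{eq:potential} exists. By continuity in time, $U(\cdot,t)$ is a primitive of $u(\cdot,t)$ for every $t\ge0$. On $[0,1]$ we have $|G|\le1$ and $|G'|\le2$, since $G'(u)=1-12(u-\frac12)^2$.

We use \eqref{eq:entropy} in the following form. For $\rho\in[0,1]$, let
\[
E_\rho\coloneqq|u-\rho|,\qquad F_\rho\coloneqq\sgn(u-\rho)\big(G(u)-G(\rho)\big),\qquad\text{so that }|F_\rho|\le2E_\rho.
\]
Then, for every compactly supported Lipschitz function $\varphi\ge0$ on $\R^2$ that vanishes for $t\le0$,
\begin{equation}\label{eq:kruzhkov}
\int_0^\infty\!\!\int_\R\big(E_\rho\,\partial_t\varphi+F_\rho\,\partial_x\varphi\big)\,\dd x\,\dd t\ge0.
\end{equation}
Indeed, for smooth $\varphi$, take $E(u)=\sqrt{(u-\rho)^2+\theta^2}$ in \eqref{eq:entropy} and let $\theta\to0$. For Lipschitz $\varphi$, mollify with a kernel supported in $\{t>0\}$; the gradients converge in $L^1$.

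\begin{proposition}[Affine bounds for entropy solutions]\label{pr:macro}
For all $m\in\N^*$, $t\ge0$, $x\in\Z$ and $\rho\in[0,1]$, the pair $(U(\cdot,t),U(\cdot,t+m))$ satisfies $\cA(x,\rho,1)$.
\end{proposition}

\begin{proof}
We work in coordinates $(y,s)$ centered at $(x,t)$. Let $c$ be the maximum of $U(x+y,t)-\rho y$ over real $|y|\le3m$. On the triangle $\cT\coloneqq\{(y,s):0\le s\le m,\ |y|\le3(m-s)\}$, define
\[
V\coloneqq U(x+y,t+s)-\rho y+sG(\rho)-c,\qquad W\coloneqq\max(V,0),\qquad\chi\coloneqq3(m-s)-|y|.
\]
Almost everywhere,
\begin{equation}\label{eq:gradW}
\partial_yW=\one_{\{W>0\}}(u-\rho),\qquad\partial_sW=-\one_{\{W>0\}}\big(G(u)-G(\rho)\big),
\end{equation}
and therefore $E_\rho\,\partial_sW+F_\rho\,\partial_yW=0$.

The function $W$ vanishes on the base of $\cT$, and $\chi$ vanishes on the two other sides. So $\varphi\coloneqq W\chi$, extended by zero outside $\cT$, is admissible in \eqref{eq:kruzhkov}. This gives
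\[
0\le\iint_\cT W\big(E_\rho\,\partial_s\chi+F_\rho\,\partial_y\chi\big)\le\iint_\cT W\big(-3E_\rho+|F_\rho|\big)\le-\iint_\cT WE_\rho.
\]
Hence $u=\rho$ almost everywhere on $\{W>0\}$. By \eqref{eq:gradW}, $\nabla W=0$ almost everywhere in $\cT$, so $W$ is constant and thus zero. At the apex $(0,m)$, this reads
\[
U(x,t+m)+mG(\rho)\le c.
\]
The same argument, with $c$ the minimum and $W\coloneqq\max(-V,0)$, gives the corresponding lower bound; the only change is that both signs in \eqref{eq:gradW} are reversed. Finally, $y\mapsto U(x+y,t)-\rho y$ is $1$-Lipschitz and $3m\le\ell$, so restricting $y$ to the integers costs at most $1$.
\end{proof}

\subsection{A comparison lemma}
For $\lambda>0$, let $\psi(z)\coloneqq\frac12\big(z+\sqrt{z^2+\lambda^2}\big)$. Then
\begin{equation}\label{eq:psi}
\psi(z)\ge\max(z,0),\qquad\psi(0)=\frac\lambda2,\qquad0\le\psi'\le1,\qquad0\le\psi''\le\frac1{2\lambda}.
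\end{equation}
Given $K,L\in\N^*$ with $K\ell\le L$, set
\[
I_k\coloneqq\{x\in\Z:|x|\le L-k\ell\},\qquad\Sigma\coloneqq\{\psi'(z):z\in\Z,\ |z|\le2L\}.
\]

\begin{lemma}\label{lem:compare}
Let $a_k,b_k:\Z\to\R$, $0\le k\le K$, where $a_0$ and $b_0$ have increments in $[0,1]$. Suppose that $(a_k,a_{k+1})$ and $(b_k,b_{k+1})$ satisfy $\cA(x,\rho,\kappa)$ for all $k<K$, $x\in I_{k+1}$ and $\rho\in\Sigma$. Then
\[
\max_{I_k}|a_k-b_k|\le\max_{I_0}|a_0-b_0|+\frac\lambda2+k\Big(\frac{\ell^2}\lambda+2\kappa\Big),\qquad0\le k\le K.
\]
\end{lemma}

\begin{proof}
Let
\[
D_k\coloneqq\max_{x,y\in I_k}\{a_k(x)-b_k(y)-\psi(x-y)\}.
\]
Since $b_0(x)-b_0(y)\le\max(x-y,0)\le\psi(x-y)$, we have $D_0\le\max_{I_0}|a_0-b_0|$.

Let $k<K$ and $x,y\in I_{k+1}$, and choose the slope $\rho\coloneqq\psi'(x-y)\in\Sigma$. By the affine bounds, there are integers $i,i'\in[-\ell,\ell]$ such that
\begin{align*}
a_{k+1}(x)+mG(\rho)&\le a_k(x+i)-\rho i+\kappa,\\
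b_{k+1}(y)+mG(\rho)&\ge b_k(y+i')-\rho i'-\kappa.
\end{align*}
Subtract, and note that $x+i$ and $y+i'$ belong to $I_k$. The flux cancels, and Taylor's formula with \eqref{eq:psi} and $|i-i'|\le2\ell$ gives
\begin{align*}
a_{k+1}(x)-b_{k+1}(y)&\le D_k+\psi(x-y+i-i')-\psi'(x-y)(i-i')+2\kappa\\
&\le D_k+\psi(x-y)+\ell^2/\lambda+2\kappa.
\end{align*}
Thus $D_{k+1}\le D_k+\ell^2/\lambda+2\kappa$. Taking $x=y$ in the definition of $D_k$ shows that $a_k-b_k\le D_k+\lambda/2$ on $I_k$. Exchanging $a$ and $b$ completes the proof.
\end{proof}

\subsection{From affine bounds to the error bound}

\begin{proof}[Proof of Theorem \ref{th:rate}]
Let $n\coloneqq R/\eps$ and $U^\eps(x,t)\coloneqq\eps^{-1}U(\eps x,\eps t)$. Then $U^\eps$ is the potential of the entropy solution $u(\eps x,\eps t)$, so Proposition \ref{pr:macro} applies to it. Choose
\[
m\coloneqq\lceil\sqrt n\,\rceil,\qquad K\coloneqq\lfloor n/m\rfloor,\qquad L\coloneqq61n,\qquad\lambda\coloneqq n^{3/4},\qquad\kappa\coloneqq n^{1/4+\gamma}.
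\]
Note that $m\le2\sqrt n$, $K\le\sqrt n$ and $\kappa\ge1$. Since $K\ell\le60n$, every $I_k$ with $k\le K$ contains $[-n,n]\cap\Z$. Consider the event that
\begin{itemize}
\item $(h_{km},h_{(k+1)m})$ satisfies $\cA(x,\rho,\kappa)$ for all $k<K$, $x\in I_{k+1}$ and $\rho\in\Sigma$;
\item $(x,km)$ is quiet for all $k\le K$ and $|x|\le n$.
\end{itemize}
These are $O(n^3)$ conditions. By Proposition \ref{pr:micro} and \eqref{eq:quiet}, each fails with probability at most $e^{-\sqrt n}+C_qn^{1/2-\gamma q}$. With $q\coloneqq(p+4)/\gamma$, the event has probability at least $1-Cn^{-p}\ge1-C\eps^p$.

On this event, Lemma \ref{lem:compare} applies to $a_k\coloneqq h_{km}$ and $b_k\coloneqq U^\eps(\cdot,km)$. Let $t\in[0,n]$, $|x|\le n$ and $k\coloneqq\lfloor t/m\rfloor$. Between times $km$ and $t$, the height at $x$ changes by at most $30m$, by \eqref{eq:time}, and $U^\eps(x,\cdot)$ changes by at most $m$. Therefore
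\begin{align*}
|h_t(x)-U^\eps(x,t)|&\le\max_{I_0}|h_0-U^\eps(\cdot,0)|+\frac\lambda2+K\Big(\frac{\ell^2}\lambda+2\kappa\Big)+31m\\
&\le\max_{I_0}|h_0-U^\eps(\cdot,0)|+Cn^{3/4+\gamma}.
\end{align*}
Multiplying by $\eps$ gives the claim.
\end{proof}

\subsection{From heights to densities}\label{sec:densities}

\begin{proof}[Proof of Theorem \ref{th:HDL}]
Fix $T$ and $f$, and choose an integer $R\ge T$ such that $f$ is supported in $(-R,R)$.

We first show that $\Delta_0^\eps(61R)\to0$ in probability. Let $\theta^{-1}\in\N^*$. For $r\in\R$, choose a continuous $f_r:\R\to[0,1]$ that agrees with the indicator of the interval between $0$ and $r$, except within distance $\theta$ of its endpoints. As $\eta_0$ and $u_0$ take values in $[0,1]$,
\[
\big|\eps h_0(\lfloor r/\eps\rfloor)-U(r,0)\big|\le|Z_0^\eps(f_r)|+8\theta+2\eps.
\]
Both $h_0$ and $U(\cdot,0)$ are nondecreasing, and the latter is $1$-Lipschitz. Hence
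\begin{equation}\label{eq:initial}
\Delta^\eps_0(61R)\le\max_{r\in\theta\Z,\ |r|\le61R}|Z_0^\eps(f_r)|+9\theta+2\eps.
\end{equation}
The maximum is over a finite set and $\theta$ can be taken arbitrarily small, so $\Delta_0^\eps(61R)\to0$ in probability. By Theorem \ref{th:rate}, $\sup_{t\le R}\Delta^\eps_t(R)\to0$ in probability.

Now let $\tilde f\in\cC^1(\R)$ be supported in $(-R,R)$. Summation and integration by parts give
\[
Z^\eps_t(\tilde f)=-\int_\R\tilde f'(y)\Big(\eps h_{t/\eps}(\lfloor y/\eps\rfloor)-U(y,t)\Big)\,\dd y.
\]
Consequently,
\begin{equation}\label{eq:final}
\sup_{t\le T}|Z_t^\eps(f)|\le\|\tilde f'\|_{L^1(\R)}\Big(\sup_{t\le R}\Delta^\eps_t(R)+\eps\Big)+(4R+1)\|f-\tilde f\|_\infty.
\end{equation}
The first term tends to zero in probability, and the second can be made arbitrarily small by the choice of $\tilde f$.
\end{proof}

\begin{remark}
Suppose that the $\eta_0(x)$ are independent, with means $\eps^{-1}\int_{\eps(x-1)}^{\eps x}u_0$. Then $\eps h_0(x)$ has mean $U(\eps x,0)$, and the moment bound for independent sums gives $\Delta^\eps_0(61R)\le\eps^{1/4}$ with probability $1-O(\eps^p)$. By Theorem \ref{th:rate} and \eqref{eq:final}, for $f\in\cC^1_c(\R)$ we obtain $\sup_{t\le T}|Z^\eps_t(f)|=O(\eps^{1/4-\gamma})$ with probability $1-O(\eps^p)$. This requires no regularity of $u_0$.
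\end{remark}

\section{Almost sure convergence}\label{sec:strong}

The following statement contains \cite[Theorem 6.1]{SSS26}, where all copies of the process are driven by the same clocks.

\begin{theorem}[Strong hydrodynamic limit]\label{th:strong}
For each $\eps$ with $\eps^{-1}\in\N^*$, consider a copy of DEP, all copies being defined on one probability space with an arbitrary joint law. Suppose that $Z^\eps_0(f)\to0$ almost surely for every $f\in\cC_c(\R)$. Then, almost surely,
\[
\sup_{t\in[0,T]}|Z^\eps_t(f)|\xrightarrow{\eps\to0}0\qquad\text{for all }T>0\text{ and }f\in\cC_c(\R).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:initial}, almost surely $\Delta^\eps_0(61R)\to0$ for every $R\in\N^*$. Theorem \ref{th:rate} with $p=2$ and the Borel--Cantelli lemma then show that, almost surely, $\sup_{t\le R}\Delta^\eps_t(R)\to0$ for every $R\in\N^*$. On this event, \eqref{eq:final} gives the conclusion for all $T$ and $f$.
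\end{proof}

\end{document}
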